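\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\hp}{\hat\partial}
\newcommand{\cp}{\check\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\title{Canonical transformation and massive CSW vertices
for a general renormalisable gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which renormalisable four-dimensional gauge theories have CSW
rules at tree level. For any gauge group, matter content, masses and vacuum,
such rules exist if and only if the symmetrised square of the Yukawa couplings
vanishes. When it does, we give the canonical transformation and all the
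vertices in closed form. This covers every softly broken ${\cal N}=1$ theory,
including the MSSM after electroweak symmetry breaking, and contains the
MHV-SQCD lagrangian of arXiv:0810.3684. The Standard Model violates the
condition. For it, and for every other such theory, we show that one further
tower of four-fermion vertices is enough, and we give that tower explicitly.
\end{abstract}

\section{Introduction}

The rules of Cachazo, Svr\v cek and Witten (CSW) \cite{CSW} build every gluon
tree amplitude from scalar propagators and Parke--Taylor vertices \cite{PT}.
Their distinctive feature is that the vertices depend only on holomorphic
spinors. They can be derived by a change of variables which makes the self-dual
part of the light-cone lagrangian free \cite{GR,Mansfield}, and Ettle and Morris
found this canonical transformation to all orders \cite{EM}. It was extended to
${\cal N}=4$ Yang--Mills theory by Feng and Huang \cite{FH} and to pure
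${\cal N}=1$ Yang--Mills theory by Fu \cite{Fu}. Twistor actions give a second
derivation \cite{BMS}.

Masses have been included one model at a time. Massive scalars were treated in
\cite{BS} and massive quarks in \cite{EMX,Schwinn}. Morris and Xiao \cite{MX}
used light-cone supersymmetry to obtain the transformation and the massive
vertices of SQCD, with a quadratic superpotential and unbroken gauge symmetry,
and suggested an extension to the MSSM. Buchta and Weinzierl \cite{BW} derived
an MHV lagrangian for the bosonic part of the electroweak theory, and expected
that adding fermions would mainly lengthen the formulae. Massive rules on the
Coulomb branch of the ${\cal N}=4$ theory were proposed by Kiermaier
\cite{Kiermaier} and proved in \cite{EFK}.

For general theories, Cohen, Elvang and Kiermaier \cite{CEK} used all-line
shifts to give sufficient conditions on massless amplitudes for an MHV vertex
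expansion. Cheung and Shen \cite{CS} identified an exceptional amplitude with
four fermions of equal helicity, which is absent in supersymmetric theories but
present in the Standard Model. As far as we know, there has been neither a
criterion nor a construction for general Yukawa couplings, masses and vacua.

We give both. Let $y_{rIJ}$ be the Yukawa coupling of the real scalar $r$ to the
Weyl fermions $I,J$, and define the totally symmetric tensor
\begin{equation}
S_{IJKL}=y_{rIJ}\,y_{rKL}+y_{rJK}\,y_{rIL}+y_{rKI}\,y_{rJL}\,.
\label{S}
\end{equation}
We prove the following for tree amplitudes at generic momenta.
\begin{enumerate}
\item If $S=0$, the canonical transformation (\ref{Phi}) turns the light-cone
lagrangian into (\ref{LMHV}). Its vertices are holomorphic and explicit, and
they are the only CSW rules for the theory.
\item If $S\neq0$, no holomorphic vertices reproduce the amplitudes.
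\item For any $S$, the amplitudes follow from the lagrangian (\ref{LSM}). Its
only non-holomorphic vertices have four positive-helicity fermions and any
number of positive-helicity vector bosons.
\end{enumerate}
The proof puts all the fields in one graded algebra, whose Jacobi identity is
the condition $S=0$. No supersymmetry is used.

Several tools are borrowed. The first-order action is of Chalmers--Siegel type
\cite{ChS}. The frame with prescribed poles is that of Rosly and Selivanov
\cite{RS}, and dressing local operators with such a frame is standard in twistor
space \cite{BMS}. For ${\cal N}=4$ our algebra is the familiar superfield
algebra (see also \cite{FP}), and our transformation is that of \cite{FH}. The
link between Jacobi identities and vanishing four-point amplitudes is known from
celestial operator products \cite{RSSV,Serrani}.

Section \ref{s:pre} fixes notation and introduces the algebra, and section
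\ref{s:lc} derives the light-cone lagrangian. For $S=0$, section \ref{s:can}
constructs the transformation and section \ref{s:vert} gives the vertices.
Section \ref{s:SM} treats $S\neq0$, and section \ref{s:end} concludes. Appendix
\ref{a:con} solves the light-cone constraints, and appendix \ref{a:sqcd}
compares our vertices with those of SQCD.

\section{Preliminaries}
\label{s:pre}

\subsection{Light-cone co-ordinates}

As in \cite{MX}, a momentum has components $(\check p,\hat p,\tilde p,\bar p)$,
with $p^2=2(\hat p\check p-\tilde p\bar p)$. The corresponding derivatives are
$(\cp,\hp,\partial,\bp)$, where $\cp$ is the light-cone time derivative, and
$\Box=2(\hp\cp-\partial\bp)$. We write
\begin{equation}
z_i=\tilde p_i/\hat p_i\,,\qquad z_{ij}=z_i-z_j\,,\qquad
\{i\,j\}=\hat p_i\bar p_j-\hat p_j\bar p_i\,.
\end{equation}
The angle bracket, continued off shell in the CSW way, is
$\sqrt{2\hat p_i\hat p_j}\,z_{ji}$. We therefore call a function
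\emph{holomorphic} if it is a rational function of the $\hat p_i$ and
$\tilde p_i$ alone.

Functionals are formal power series in the fields, and their coefficients are
compared at generic momenta. In particular $\hp$ is invertible. Total
derivatives are dropped from lagrangians.

\subsection{Lagrangian and component fields}

Let $\fg$ be the Lie algebra of a compact gauge group. The real scalars $\phi^r$
lie in a representation $R_s$, and the Weyl fermions, with spinor components
$(\chi^I,\chi'^I)$, in a representation $R_f$. With $D_\mu=\partial_\mu+A_\mu$,
the general renormalisable lagrangian is
\begin{align}
L={}&-\frac1{4g^2}F_{\mu\nu}\cdot F^{\mu\nu}
+\frac12D_\mu\phi\cdot D^\mu\phi-V(\phi)
+\big(Y_{IJ}(\phi)\chi^I\chi'^J+{\rm h.c.}\big)\nonumber\\
&+i\sqrt2\,\big(\chi^\dagger\check D\chi-\chi^\dagger D\chi'
-\chi'^\dagger\bar D\chi+\chi'^\dagger\hat D\chi'\big)\,.
\label{L}
\end{align}
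Here $Y_{IJ}(\phi)=m_{IJ}+y_{rIJ}\phi^r$ is symmetric, and $m$, $y$ and $V$ are
gauge invariant. A dot denotes the invariant metric on $R_s$ or $\fg$, or the
dual metric on $\fg^*$. Ratios of gauge couplings are absorbed in this metric.

We expand about any minimum $v$ of the potential:
\begin{equation}
\phi=v+\varphi\,,\qquad V=V_2(\varphi)+V_3(\varphi)+V_4(\varphi)\,,
\end{equation}
where $V_k$ has degree $k$ and the constant has been dropped.

\subsection{The graded algebra}

Consider the complexified space
\begin{equation}
\fL=\fL_0\oplus\fL_1\oplus\fL_2\oplus\fL_3\oplus\fL_4
=\fg\oplus R_f\oplus R_s\oplus R_f^*\oplus\fg^*\,.
\end{equation}
Degree $d$ will describe helicity $1-d/2$. Components of odd degree are
Grassmann odd, so that no grading signs are needed below.

A symmetric nondegenerate pairing of $\fL_d$ with $\fL_{4-d}$ is defined by
\begin{equation}
\la G,a\ra=G(a)\,,\qquad \la\psi,\chi\ra=\psi_I\chi^I\,,\qquad
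\la\phi,\phi'\ra=2\,\phi\cdot\phi'\,.
\end{equation}
Let $T$ be the totally antisymmetric trilinear form, supported in total degree
four, with
\begin{equation}
T(a,u,u')=\la au,u'\ra\quad(a\in\fg)\,,\qquad
T(\phi,\chi,\chi')=y_{rIJ}\,\phi^r\chi^I\chi'^J\,.
\end{equation}
We define a bracket by $\la[u,u'],u''\ra=T(u,u',u'')$. It is antisymmetric, adds
degrees and leaves the pairing invariant.

The Jacobi identity is equivalent to the vanishing of the totally antisymmetric
form
\begin{equation}
{\cal J}(u_1,u_2,u_3,u_4)=\la[u_1,u_2],[u_3,u_4]\ra+\text{cyclic}(1,2,3)\,,
\label{J}
\end{equation}
which is also supported in total degree four. By gauge invariance $\fg$ acts by
derivations, so ${\cal J}$ vanishes if any argument has degree zero. Otherwise
all four arguments have degree one, and
${\cal J}=\frac12S_{IJKL}u_1^Iu_2^Ju_3^Ku_4^L$. Hence
\emph{$\fL$ is a Lie algebra if and only if $S=0$}.

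We shall also need the degree-two map
\begin{equation}
M=\ad v+m\,,
\end{equation}
where $\la m\chi,\chi'\ra=m_{IJ}\chi^I\chi'^J$ and $m$ vanishes outside $\fL_1$.
Pairing with an element of $\fg$ shows that gauge invariance of $m$ and $y$
implies
\begin{equation}
M[\chi,\chi']=[M\chi,\chi']+[\chi,M\chi']\,.
\label{Mder}
\end{equation}

\section{The light-cone lagrangian}
\label{s:lc}

In this section $S$ is arbitrary. Put $\psi_0=-i\sqrt2\chi^\dagger$ and
$\psi_1=-i\sqrt2\chi'^\dagger$, and introduce auxiliary fields
$G_0,G_1,G_2\in\fg^*$. Then (\ref{L}) is equivalent to
\begin{align}
L={}&\la G_0,[D,\check D]\ra-\la G_1,[\hat D,\check D]+[D,\bar D]\ra
+\la G_2,[\hat D,\bar D]\ra\nonumber\\
&+\la\psi_0,D\chi'-\check D\chi\ra-\la\psi_1,\hat D\chi'-\bar D\chi\ra
+\la[\varphi,\chi]+M\chi,\chi'\ra\nonumber\\
&+\tfrac12\la\hat D\phi,\check D\phi\ra-\tfrac12\la D\phi,\bar D\phi\ra+U\,,
\label{L1}\\
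U={}&\tfrac12g^2\,(G_0\cdot G_2-G_1\cdot G_1)
+\tfrac12Y^*_{IJ}(\phi)\,\psi_{0I}\psi_{1J}-V\,,
\label{U}
\end{align}
where $Y^*=m^*+y_r^*\phi^r$. Indeed, eliminating the $G_k$ returns the
Yang--Mills term plus a multiple of $F\wedge F$.

Choose the gauge $\hat A=0$. The lagrangian (\ref{L1}) is jointly linear in
$\chi'$, $\check A$ and $\bar A$. These fields are therefore Lagrange
multipliers, and they impose, in that order,
\begin{align}
\hp\psi_1&=D\psi_0+[\chi,\varphi]-M\chi\,,\label{c1}\\
\hp G_1&=DG_0+[\chi,\psi_0]+\tfrac12[\hp\phi,\phi]\,,\label{c2}\\
\hp G_2&=DG_1+[\chi,\psi_1]+\tfrac12[D\phi,\phi]\,.\label{c3}
\end{align}
These constraints determine $\psi_1$, $G_1$ and $G_2$. The remaining fields form
one $\fL$-valued field
\begin{equation}
\Phi=\big(\Phi^{(0)},\dots,\Phi^{(4)}\big)
=\big(\hp^{-1}A,\ \hp^{-1}\chi,\ \varphi,\ \psi_0,\ G_0\big)\,.
\end{equation}
The $G_2$ equation of (\ref{L1}) is $G_0=-2g^{-2}\hp\bar A$, so these are the
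usual light-cone fields up to constants and powers of $\hp$.

Apart from $U$, what is left of (\ref{L1}) is
\begin{equation}
-\la G_0,\cp A\ra+\la G_1,\bp A\ra-\la\psi_0,\cp\chi\ra+\la\psi_1,\bp\chi\ra
+\tfrac12\la\hp\phi,\cp\phi\ra-\tfrac12\la D\phi,\bp\phi\ra\,.
\end{equation}
Write the second and fourth terms as $-\la\hp G_1,\bp\Phi^{(0)}\ra$ and
$-\la\hp\psi_1,\bp\Phi^{(1)}\ra$, and use (\ref{c1}) and (\ref{c2}). The term
$\la M\hp\Phi^{(1)},\bp\Phi^{(1)}\ra$ is a total derivative, because
$\la M\chi,\chi'\ra$ is antisymmetric. The other terms are
$-\frac14\la\Phi,\Box\Phi\ra$ and
\begin{equation}
\tfrac12C(G_0,\Phi^{(0)},\Phi^{(0)})+C(\psi_0,\Phi^{(1)},\Phi^{(0)})
+\tfrac12C(\varphi,\Phi^{(1)},\Phi^{(1)})+\tfrac12C(\phi,\phi,\Phi^{(0)})\,,
\label{cubic}
\end{equation}
where $C(u,u',u'')=\la u,[\hp u',\bp u'']-[\bp u',\hp u'']\ra$. On plane waves
$C=-\{1\,2\}T$, since momentum conservation gives
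$\{1\,2\}=\{2\,3\}=\{3\,1\}$. So, up to total derivatives, $C$ is totally
symmetric and vanishes when an argument is constant. Thus (\ref{cubic}) equals
$\frac16C(\Phi,\Phi,\Phi)$, and
\begin{equation}
L_{\rm LC}=L_{\rm SD}+U\,,\qquad
L_{\rm SD}=-\tfrac14\la\Phi,\Box\Phi\ra+\tfrac13\la\Phi,[\hp\Phi,\bp\Phi]\ra\,.
\label{LLC}
\end{equation}
The first part has the form of the cubic lagrangian of self-dual Yang--Mills
theory \cite{Parkes}, with $\fL$ as gauge algebra. All vertices in $U$ are
holomorphic, because the constraints contain neither $\cp$ nor $\bp$.

To find the masses, solve the constraints to first order. With
$z=\partial/\hp$,
\[
\psi_1=z\psi_0-M\Phi^{(1)},\qquad G_1=zG_0-\tfrac12M\varphi,\qquad
G_2=z^2G_0-zM\varphi+\tfrac12M^2\Phi^{(0)}.
\]
The operator $z$ is symmetric under integration by parts, and it cancels from
the quadratic part of $U$. That part is $-\frac14\la\Phi,\mu^2\Phi\ra$, where the
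symmetric operator $\mu^2$ is defined by
\begin{equation}
\tfrac14\la\Phi,\mu^2\Phi\ra=V_2(\varphi)+\frac{g^2}8M\varphi\cdot M\varphi
+\frac12Y^*_{IJ}(v)\,\Phi^{(3)}_I(M\Phi^{(1)})_J
-\frac{g^2}4\,\Phi^{(4)}\cdot M^2\Phi^{(0)}.
\label{mu}
\end{equation}
The free equation is $(\Box+\mu^2)\Phi=0$, so all propagators are scalar and
$\mu^2$ is the matrix of squared masses. As usual in this gauge \cite{SB}, the
longitudinal vector bosons are carried by the Goldstone components of $\varphi$.
The second term of (\ref{mu}) gives them the vector boson masses.

We can now say precisely what is sought. By \emph{CSW rules} we mean Feynman
rules with these external states and propagators, and with holomorphic vertices,
which give the tree amplitudes of (\ref{LLC}) at generic on-shell momenta.

Such momenta are obtained as follows. Choose the $(\hat p_i,\tilde p_i)$
generically with zero sum, and put
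$\check p_i=z_i\bar p_i+\mu_i^2/(2\hat p_i)$. The other two conservation laws
are then independent linear equations for the $\bar p_i$, and we take a generic
solution. For four or more legs this is simply a generic point of complex phase
space. For three massless legs it is the branch with nonzero angle brackets.

\section{The canonical transformation}
\label{s:can}

In this section and the next we assume $S=0$. Products are taken in the
enveloping algebra of $\fL$.

\subsection{Removing the self-dual vertex}

Let $b$ be the new $\fL$-valued field. To specify a power series in $b$, it is
enough to take $b=\sum_ib_i$ to be a finite sum of plane waves on the surface of
fixed time, and to discard every term in which a label occurs twice. The time
dependence is arbitrary, and $(\partial-z_i\hp)b_i=0$. Define
\begin{equation}
H(z)=1+\sum_i\frac{H_i\,b_i}{z-z_i}\,,\qquad H_i=H(z_i)\,.
\label{H}
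\end{equation}
Evaluation at $z_i$ is allowed in any product containing the label $i$, because
the singular terms would repeat that label. Our transformation sets $\Phi$ equal
to the coefficient of $1/z$ in $H$ at infinity. Iterating (\ref{H}) gives
\begin{equation}
\Phi=\sum_{n\geq1}\ \sum_{i_1,\dots,i_n}
\frac{b_{i_1}b_{i_2}\cdots b_{i_n}}
{z_{i_2i_1}z_{i_3i_2}\cdots z_{i_ni_{n-1}}}\,.
\label{Phi}
\end{equation}
In degree zero this is the series of \cite{EM}.

In every function built from $H$, a pole at $z_i$ is simple and carries the
label $i$. The residue $\Res_i$ at that point therefore obeys the Leibniz rule.
We have $\Res_iH=H_ib_i$ and $\Res_iH^{-1}=-b_iH_i^{-1}$. Let $\delta$ be a
variation of the modes or a space-time derivative. Then
\begin{equation}
\delta H\,H^{-1}=\sum_i\frac{H_i\,\delta b_i\,H_i^{-1}}{z-z_i}\,,
\label{dH}
\end{equation}
since both sides have the same residues and vanish at infinity. The coefficient
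of $1/z$ is
\begin{equation}
\delta\Phi={\cal T}\delta b\,,\qquad {\cal T}u\equiv\sum_iH_iu_iH_i^{-1}\,.
\label{dPhi}
\end{equation}

Take $\delta b=b$, so that $\delta$ counts powers of $b$. From (\ref{dH}) and
$\delta\Ad H=\ad(\delta H\,H^{-1})\Ad H$, induction on the power shows that
$\Ad H$ preserves $\fL$. By (\ref{dPhi}), $\Phi$ then takes values in $\fL$, as
it must.

Next put $\epsilon_i=(\cp-z_i\bp)b_i$, so that $\hp\epsilon=\frac12\Box b$.
Applying (\ref{dH}) and (\ref{dPhi}) to the four derivatives gives
\begin{align}
H(\partial-z\hp)H^{-1}&=\partial-z\hp+\hp\Phi\,,\label{lax}\\
H(\cp-z\bp)H^{-1}&=\cp-z\bp+\bp\Phi
-\sum_i\frac{H_i\epsilon_iH_i^{-1}}{z-z_i}\,.
\end{align}
The operators on the left commute. The term of order $z^0$ at infinity in the
commutator of those on the right yields
\begin{equation}
-\tfrac12\Box\Phi+[\hp\Phi,\bp\Phi]=-\hp\,{\cal T}\epsilon\,.
\label{eom}
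\end{equation}

We need one more identity. For plane waves $u_i$ and $u'_j$, let
$P=H_iu_iH_i^{-1}$ and $P'=H_ju'_jH_j^{-1}$. By (\ref{lax}),
$\partial P+[\hp\Phi,P]=z_i\hp P$, and likewise for $P'$. Invariance of the
pairing gives
\[
0=\int d^3x\,\partial\la P,P'\ra=z_{ji}\int d^3x\,\la P,\hp P'\ra\,.
\]
In a term with three or more modes, momentum conservation leaves $z_{ji}\neq0$
generically. Only the term with two modes survives, so
\begin{equation}
\int d^3x\,\la{\cal T}u,\hp\,{\cal T}u'\ra=\int d^3x\,\la u,\hp u'\ra\,.
\label{orth}
\end{equation}

The symplectic form of (\ref{LLC}) is proportional to
$\int d^3x\,\la\delta_1\Phi,\hp\delta_2\Phi\ra$. Equations (\ref{dPhi}) and
(\ref{orth}) therefore show that the transformation is canonical. Together with
(\ref{eom}) they also give
\[
\delta\!\int\! L_{\rm SD}=-\int\la{\cal T}\delta b,\hp\,{\cal T}\epsilon\ra
=-\tfrac12\int\la\delta b,\Box b\ra\,.
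\]
Since the action vanishes at $b=0$, we conclude that, off shell,
\begin{equation}
L_{\rm SD}=-\tfrac14\la b,\Box b\ra\,.
\label{free}
\end{equation}

\subsection{Component form}

The series (\ref{Phi}) is infinite only because of the positive-helicity vector
bosons. Let $h(z)$ be the degree-zero part of $H$, which is given by (\ref{H})
with $b$ replaced by $b^{(0)}$. We define dressed modes by letting $h$ act in
the appropriate representation:
\begin{equation}
(\tilde\chi_i,\ \tilde\varphi_i,\ \tilde\psi_i,\ \tilde G_i)
=h(z_i)\,\big(b_i^{(1)},\ b_i^{(2)},\ b_i^{(3)},\ b_i^{(4)}\big)\,.
\end{equation}
We also put
\begin{equation}
X(z)=\sum_j\frac{\tilde\chi_j}{z-z_j}\,,\qquad x_i=\ad X(z_i)\,,
\end{equation}
and define $N(z)$ by $H=Ne^Xh$. The Leibniz rule for $\Res_i$ gives
$\Res_iN=N(z_i)\rho_i$, with
\[
\rho_i=e^{x_i}\big(\tilde\chi_i+\tilde\varphi_i+\tilde\psi_i+\tilde G_i\big)
-\frac{e^{x_i}-1}{x_i}\,\tilde\chi_i\,.
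\]
The degree-one terms cancel. The components of degree two, three and four are
\begin{align}
\sigma_i&=\tilde\varphi_i+\tfrac12x_i\tilde\chi_i\,,\nonumber\\
\tau_i&=\tilde\psi_i+x_i\tilde\varphi_i+\tfrac13x_i^2\tilde\chi_i\,,
\label{rho}\\
\gamma_i&=\tilde G_i+x_i\tilde\psi_i+\tfrac12x_i^2\tilde\varphi_i
+\tfrac18x_i^3\tilde\chi_i\,.\nonumber
\end{align}
From them we form the moments
\begin{equation}
\varphi_k=\sum_iz_i^k\sigma_i\,,\qquad
\Psi_k=\sum_iz_i^k\tau_i\,,\qquad
\Gamma_k=\sum_iz_i^k\gamma_i
+\frac12\sum_{i,j}\frac{w_k}{z_{ji}}\,[\sigma_i,\sigma_j]\,,
\label{mom}
\end{equation}
where $(w_0,w_1,w_2)=\big(1,\tfrac12(z_i+z_j),z_iz_j\big)$.

Since $N(\infty)=1$, the function $N$ is given by (\ref{H}) with $b_i$ replaced
by $\rho_i$. Adding the coefficients of $1/z$ in $N$, $e^X$ and $h$, through
degree four, we find
\begin{equation}
\Phi=\Big(\Phi^{(0)},\ \sum_i\tilde\chi_i,\ \varphi_0,\ \Psi_0,\ \Gamma_0\Big)\,,
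\label{comp}
\end{equation}
where $\Phi^{(0)}$ is the series (\ref{Phi}) in $b^{(0)}$.

\section{The massive CSW vertices}
\label{s:vert}

\subsection{The MHV lagrangian}

It remains to express $U$ in terms of $b$. In the new variables the constraints
(\ref{c1})--(\ref{c3}) can be solved exactly. We show in appendix \ref{a:con}
that
\begin{align}
\psi_1&=\Psi_1-M\Phi^{(1)}\,,\qquad G_1=\Gamma_1-\tfrac12M\varphi\,,\nonumber\\
G_2&=\Gamma_2-M\varphi_1-\tfrac12[\Phi^{(1)},M\Phi^{(1)}]
+\tfrac12M^2\Phi^{(0)}\,.
\label{sol}
\end{align}
Substituting in (\ref{U}) and using (\ref{free}), we obtain the complete MHV
lagrangian:
\begin{equation}
L_{\rm MHV}=-\tfrac14\la b,\Box b\ra+L_4+L_6+L_8\,,
\label{LMHV}
\end{equation}
where
\begin{align}
L_4={}&-\tfrac14\la\Phi,\mu^2\Phi\ra\,,\label{L4}\\
L_6={}&\tfrac12g^2\Big(\Gamma_1\cdot M\varphi-\Gamma_0\cdot M\varphi_1
-\tfrac12\Gamma_0\cdot[\Phi^{(1)},M\Phi^{(1)}]\Big)\nonumber\\
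&+\tfrac12Y^*_{IJ}(v)\,\Psi_{0I}\Psi_{1J}
-\tfrac12y^*_{rIJ}\,\varphi^r\Psi_{0I}(M\Phi^{(1)})_J-V_3(\varphi)\,,
\label{L6}\\
L_8={}&\tfrac12g^2\,(\Gamma_0\cdot\Gamma_2-\Gamma_1\cdot\Gamma_1)
+\tfrac12y^*_{rIJ}\,\varphi^r\Psi_{0I}\Psi_{1J}-V_4(\varphi)\,.\label{L8}
\end{align}
Here $\varphi=\varphi_0$, and every factor is given by
(\ref{rho})--(\ref{comp}).

The quadratic part is $-\frac14\la b,(\Box+\mu^2)b\ra$, because
$\Phi=b+O(b^2)$. The $n$-point vertex is the term containing each of
$b_1,\dots,b_n$ once. It depends only on the $z_i$, so it is holomorphic. The
legs of a vertex in $L_d$ have total degree $d$. Thus $L_8$ contains the
massless MHV vertices, while $L_6$ and $L_4$ are of first and second order in
the mass scales. The division into three types, found for the ${\cal N}=4$
Coulomb branch in \cite{Kiermaier}, is therefore general.

Positive-helicity vector bosons enter only through $h$ and $\Phi^{(0)}$. Along a
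colour line joining legs $1$ and $n$, they contribute
\begin{equation}
h(z_1)^{-1}h(z_n)=\sum\frac{z_{n1}}{Z}\;b_2^{(0)}\cdots b_{n-1}^{(0)}\,,
\qquad Z=z_{21}z_{32}\cdots z_{n,n-1}\,,
\label{line}
\end{equation}
summed over ordered lists of intermediate legs, including the empty list. To see
this, note that $f(z)=h(z_1)^{-1}h(z)$ is bounded at infinity, equals one at
$z_1$ and has residues $f(z_i)b_i^{(0)}$. Hence
\[
f(z)=1+\sum_if(z_i)\,b_i^{(0)}\,\frac{z-z_1}{(z-z_i)\,z_{i1}}\,,
\]
and iteration gives (\ref{line}).

\subsection{Amplitudes and uniqueness}

The usual equivalence argument \cite{EM} shows that (\ref{LMHV}) has the right
amplitudes. The tree Green functions of $\Phi$ are those of the composite field
(\ref{Phi}) in the theory (\ref{LMHV}). Suppose that an external momentum $p$
enters a tree through a nonlinear term of (\ref{Phi}). Then no propagator
carries $p$ alone. The denominators of (\ref{Phi}) are differences
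$z_P-z_{P'}$, where $P$ and $P'$ are sums over disjoint sets of the other
external momenta, and these do not vanish at generic on-shell momenta.
Multiplication by the inverse propagator therefore removes the diagram on shell.
Only the linear terms contribute, so (\ref{LMHV}) defines CSW rules.

These rules are unique. Suppose that two sets of CSW rules agree on vertices with
fewer than $n$ legs. Since the $n$-point amplitudes agree, the $n$-point vertices
agree on shell. But they depend only on the $(\hat p_i,\tilde p_i)$, and generic
values of these extend to on-shell momenta. So the vertices are equal, and
uniqueness follows by induction from $n=3$.

\subsection{Supersymmetric theories}

Because $S$ is totally symmetric, it vanishes exactly when the polynomial
$\sum_r(y_{rIJ}c^Ic^J)^2$ in commuting variables $c^I$ does. For complex scalars
$\phi^a$, write
\begin{equation}
y_{rIJ}\,\phi^rc^Ic^J=\phi^aP_a(c)+\phi^*_aQ^a(c)\,.
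\label{PQ}
\end{equation}
The condition becomes $P_aQ^a=0$.

In an ${\cal N}=1$ theory, $c=(\lambda,q)$ consists of gauginos and matter
fermions. The gaugino coupling gives $Q^a\propto(\lambda q)^a$, with
$\lambda\in\fg$ acting on $q$. The cubic part $W_3$ of the superpotential gives
$P_a\propto\partial W_3(q)/\partial q^a$. Thus $P_aQ^a$ is proportional to the
gauge variation of $W_3$, which is zero. Soft terms and Fayet--Iliopoulos terms
do not change $y$. So (\ref{LMHV}) holds for every softly broken ${\cal N}=1$
theory in any vacuum.

As an example, consider the cubic vertex of $L_4$. By (\ref{Phi}), for mass
eigenstates it is
\begin{equation}
-\frac12\,T(b_1,b_2,b_3)\left(\frac{\mu_1^2}{z_{32}}+\frac{\mu_2^2}{z_{13}}
+\frac{\mu_3^2}{z_{21}}\right).
\label{three}
\end{equation}
This provides a check. For three legs, momentum conservation gives
$(\hat p_1,\hat p_2,\hat p_3)=t\,(z_{32},z_{13},z_{21})$ for some $t$. On shell,
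\[
\{1\,2\}=-t\sum_iz_i\bar p_i=t\sum_i\frac{\mu_i^2}{2\hat p_i}\,.
\]
So (\ref{three}) equals $-\{1\,2\}T$, the on-shell value of the vertex that the
transformation removed.

Now take a neutral Higgs boson ${\rm H}$ of the MSSM, with coupling $y$ to a
quark of mass $\mu_q$. Gluons commute with $\mu^2$, so they simply dress the legs
of (\ref{three}). By (\ref{line}), the colour-ordered vertex for ${\rm H}$, a
quark pair $1,n$ and gluons $2,\dots,n-1$, with all partons of positive helicity,
is
\begin{equation}
-\frac{y}{2Z}\left(\mu_{\rm H}^2
-\mu_q^2\,\frac{z_{n1}^2}{z_{1\rm H}\,z_{{\rm H}n}}\right).
\end{equation}

\section{The obstruction and the Standard Model}
\label{s:SM}

\subsection{Necessity of the condition}

Suppose that $S\neq0$. Then there are mass eigenstates
$u_1,\dots,u_4\in\fL_1$ with ${\cal J}(u_1,\dots,u_4)\neq0$. We study their
amplitude under an all-line shift \cite{CEK} of generic on-shell momenta,
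\begin{equation}
\bar p_i\to\bar p_i+s\,\kappa_i\,,\qquad
\check p_i\to\check p_i+s\,z_i\kappa_i\,,\qquad
\sum_i\kappa_i=\sum_iz_i\kappa_i=0\,.
\end{equation}
This preserves the mass shells and momentum conservation. Holomorphic vertices
do not depend on $s$, and inverse propagators are affine in $s$. Any amplitude
obtained from CSW rules is therefore bounded as $s\to\infty$.

The allowed vectors $\kappa$ form a plane which contains
$(\hat p_1,\dots,\hat p_4)$. Any two components are co-ordinates on this plane,
since the $z_i$ are distinct. Choose $\kappa$ not proportional to $\hat p$. Then
$k_{ij}=\hat p_i\kappa_j-\hat p_j\kappa_i$ is nonzero for all $i\neq j$, and
\begin{equation}
\{i\,j\}=s\,k_{ij}+O(1)\,,\qquad (p_i+p_j)^2=2s\,z_{ji}k_{ij}+O(1)\,.
\end{equation}

Compute the amplitude from (\ref{LLC}). The vertices of $U$ are constant in $s$
and every propagator falls as $1/s$. Only an exchange between two vertices of
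$L_{\rm SD}$ can grow. In the $(12)$ channel it gives
\[
-\frac{2\,\{1\,2\}\{3\,4\}}{(p_1+p_2)^2}\,\la[u_1,u_2],[u_3,u_4]\ra+O(1)
=-s\,\frac{k_{34}}{z_{21}}\,\la[u_1,u_2],[u_3,u_4]\ra+O(1)\,.
\]
The other channels follow by permuting $1,2,3$ cyclically. The vector
$(k_{14},k_{24},k_{34})$ is orthogonal to $(1,1,1)$ and to $(z_1,z_2,z_3)$, so
$k_{14}/z_{32}=k_{24}/z_{13}=k_{34}/z_{21}$. The three channels thus add up to
\begin{equation}
{\cal A}_4=-s\,\frac{k_{34}}{z_{21}}\,{\cal J}(u_1,u_2,u_3,u_4)+O(1)\,.
\label{growth}
\end{equation}
This is unbounded, so the theory has no CSW rules, whatever its masses and
vacuum. The leading term is the exceptional amplitude of \cite{CS}.

In the Standard Model, up-type quarks couple to the Higgs doublet, while
down-type quarks and charged leptons couple to its conjugate. In the notation of
(\ref{PQ}), with doublets $q,\ell$ and singlets $u^c,d^c,e^c$,
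\begin{equation}
P_aQ^a\ \propto\ \varepsilon_{ab}\,(q^ay_uu^c)\,(q^by_dd^c+\ell^by_ee^c)\neq0\,.
\end{equation}
The bosonic rules of \cite{BW} therefore have no purely holomorphic extension to
the full Standard Model.

\subsection{One additional tower}

For arbitrary $S$, enlarge the theory by a second copy $\varphi'$ of the
scalars. Give them Yukawa couplings $iy$, no potential and no expectation value.
The tensor (\ref{S}) of the enlarged theory is $S+i^2S=0$. Sections \ref{s:can}
and \ref{s:vert} therefore apply to it, with an additional new field $b'$.

By (\ref{U})--(\ref{c3}) and (\ref{LLC}), setting $\varphi'=0$ in its light-cone
lagrangian returns that of the original theory. We now impose this condition in
the new variables. From (\ref{rho}),
\begin{equation}
\varphi'={\cal T}_0\,b'+i\omega\,,\qquad
\omega=\frac12\sum_{i,j}\frac{[\tilde\chi_i,\tilde\chi_j]}{z_{ji}}\,.
\end{equation}
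Here ${\cal T}_0$ is ${\cal T}$ with $H$ replaced by $h$, and the bracket in
$\omega$ is that of the original theory. So $\varphi'=0$ is equivalent to
$b'=-i\zeta$, where $\zeta={\cal T}_0^{-1}\omega$.

The inverse is explicit. Equation (\ref{orth}) gives
$\int\la u,\hp\zeta\ra=\int\la{\cal T}_0u,\hp\omega\ra$ for every $u$. Taking $u$
to be a plane wave, we find
\begin{equation}
\zeta(p)=\frac1{i\hat p}\,\Big(h(z_p)^{-1}\,\hp\omega\Big)(p)\,,
\label{zeta}
\end{equation}
where the argument $(p)$ selects the Fourier component of total momentum $p$.

The identity $L_{\rm LC}=L_{\rm MHV}$ holds off shell, so we may substitute
$b'=-i\zeta$ in it. The light-cone lagrangian of the original theory becomes
\begin{equation}
L_{\rm LC}=-\tfrac14\la b,\Box b\ra+\big(L_4+L_6+L_8\big)\Big|_{b'=-i\zeta}
+\tfrac14\la\zeta,\Box\zeta\ra\,,
\label{LSM}
\end{equation}
where the $L_d$ are (\ref{L4})--(\ref{L8}) for the enlarged theory.

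Only the original number of fields remains. They are related to the light-cone
fields by an invertible series $\Phi=b+O(b^2)$ with holomorphic coefficients.
These coefficients are finite at generic on-shell momenta, so the equivalence
argument of section \ref{s:vert} applies. That argument does not require the
change of variables to be canonical, and this one in general is not.

The field $\zeta$ is holomorphic and quadratic in $b^{(1)}$, and otherwise
depends only on $b^{(0)}$. Hence all vertices of (\ref{LSM}) are holomorphic
except those of the last term. These have exactly four positive-helicity
fermions and any number of positive-helicity vector bosons. In the Standard Model
they are proportional to $y_uy_d$ or $y_uy_e$. The four-point vertex is
\[
-\frac{(p_3+p_4)^2}{2\,z_{21}z_{43}}\,\la[u_1,u_2],[u_3,u_4]\ra
+\text{cyclic}(1,2,3)\,,
\]
which reproduces the growth (\ref{growth}).

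\section{Conclusion and discussion}
\label{s:end}

A renormalisable gauge theory has CSW rules exactly when its Yukawa couplings
obey $S=0$. In that case the self-dual sector is self-dual Yang--Mills theory
for the algebra $\fL$, and a single series removes all its interactions. The
vertices come from evaluating the non-derivative terms $U$ on the moments
(\ref{mom}), with the mass corrections (\ref{sol}). When $S\neq0$, as in the
Standard Model, some non-holomorphic vertex is unavoidable, and one tower is
sufficient.

The construction also explains the resemblance between massive scalar and quark
vertices studied in \cite{Schwinn,MX}. Both are components of the single term
$-\frac14\la\Phi,\mu^2\Phi\ra$. The resemblance therefore extends to massive
vector bosons and does not depend on supersymmetry.

Our results concern tree amplitudes at generic momenta. Where the denominators of
(\ref{Phi}) vanish, as for massless anti-MHV three-point amplitudes, its
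nonlinear terms can contribute as completion vertices \cite{EFFMM}. Loop
amplitudes need these terms together with a regulator, and we have not treated
them.

\appendix

\section{Solution of the constraints}
\label{a:con}

We verify (\ref{sol}), beginning with the terms that contain neither $v$ nor $m$.

Let $\nabla=D-z\hp$, and let $\nabla_i$ be its value at $z_i$. The degree-zero
part of (\ref{lax}) is $\nabla=h(\partial-z\hp)h^{-1}$. It follows that
$\nabla_i\tilde\chi_i=0$, and hence that $\nabla X=-\hp\Phi^{(1)}=-\chi$.
Therefore $e^X\nabla e^{-X}=\nabla+a$, with
\begin{equation}
a(z)=\chi+\tfrac12[X,\chi]+\tfrac16(\ad X)^2\chi+\tfrac1{24}(\ad X)^3\chi\,.
\end{equation}
By (\ref{lax}), $N(\nabla+a)N^{-1}$ has no pole at $z_i$. Taking its residue
gives $\nabla_i\rho_i+[a(z_i),\rho_i]=\Res_ia$. In degrees two, three and four
this reads
\begin{align}
\nabla_i\sigma_i&=\tfrac12[\tilde\chi_i,\chi]\equiv e_i\,,\label{r2}\\
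\nabla_i\tau_i+[\chi,\sigma_i]&=\Res_ia^{(3)}\,,\label{r3}\\
\nabla_j\gamma_j+[\chi,\tau_j]+\sum_i\frac{[e_i,\sigma_j]}{z_{ji}}
&=\Res_ja^{(4)}\,.\label{r4}
\end{align}
At infinity $a^{(3)}=O(z^{-2})$ and $a^{(4)}=O(z^{-3})$. So the residues of
$a^{(3)}$, of $a^{(4)}$ and of $za^{(4)}$ each sum to zero. Summing (\ref{r2})
and (\ref{r3}) over $i$, we obtain
\begin{equation}
D\varphi=\hp\varphi_1+\tfrac12[\Phi^{(1)},\chi]\,,\qquad
\hp\Psi_1=D\Psi_0+[\chi,\varphi]\,.
\label{m1}
\end{equation}

For $k=0,1$, multiply (\ref{r4}) by $z_j^k$ and sum over $j$. This evaluates the
contribution of the $\gamma_j$ to $\hp\Gamma_{k+1}-D\Gamma_k$. For the double sum
in $\Gamma_k$, use $D\sigma_i=z_i\hp\sigma_i+e_i$ and the symmetry of the summand
under $i\leftrightarrow j$. The two contributions give
\begin{equation}
\hp\Gamma_{k+1}-D\Gamma_k-[\chi,\Psi_k]
=\sum_{i,j}\left[\frac{w_{k+1}-z_iw_k}{z_{ji}}\,\hp\sigma_i
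+\frac{z_j^k-w_k}{z_{ji}}\,e_i\,,\ \sigma_j\right].
\end{equation}
The two fractions are $(\frac12,0)$ for $k=0$ and $(\frac12z_i,\frac12)$ for
$k=1$. Hence
\begin{equation}
\hp\Gamma_1=D\Gamma_0+[\chi,\Psi_0]+\tfrac12[\hp\varphi,\varphi]\,,\qquad
\hp\Gamma_2=D\Gamma_1+[\chi,\Psi_1]+\tfrac12[D\varphi,\varphi]\,.
\label{m2}
\end{equation}

Now restore $v$ and $m$. Subtracting (\ref{m1}) and (\ref{m2}) from (\ref{c1})
and (\ref{c2}) leaves
\[
\hp(\psi_1-\Psi_1)=-M\chi\,,\qquad \hp(G_1-\Gamma_1)=-\tfrac12M\hp\varphi\,,
\]
which is the first line of (\ref{sol}). Using that line in (\ref{c3}), with
$Dv=[A,v]$, we find
\begin{align*}
\hp(G_2-\Gamma_2)&=-\tfrac12D[v,\varphi]-[\chi,M\Phi^{(1)}]
+\tfrac12\big([Dv,\varphi]+[D\varphi,v]+[Dv,v]\big)\\
&=-MD\varphi-[\chi,M\Phi^{(1)}]+\tfrac12M^2A\\
&=\hp\Big(-M\varphi_1-\tfrac12[\Phi^{(1)},M\Phi^{(1)}]
+\tfrac12M^2\Phi^{(0)}\Big)\,.
\end{align*}
The last step uses (\ref{m1}) and (\ref{Mder}). This completes the proof of
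(\ref{sol}).

\section{Comparison with MHV-SQCD}
\label{a:sqcd}

In SQCD at $v=0$ we have $M=m$. Up to constants, the fields of \cite{MX} are
$\hp b^{(0)}$, $\hp b^{(1)}$, $b^{(2)}$, $b^{(3)}$ and $\hp^{-1}b^{(4)}$. We
compare the momentum dependence of the massive vertices with one matter line,
whose ends are labelled $1$ and $n$.

By (\ref{line}), $L_4$ gives $m^2z_{n1}/Z$ for a quark pair of opposite
helicities and for a squark pair. The term
$\Gamma_0\cdot[\Phi^{(1)},M\Phi^{(1)}]$ gives $g^2m\,z_{l1}z_{nl}/Z$ for two
positive-helicity quarks and a negative-helicity gluon $l$. The term
$m^*_{IJ}\Psi_{0I}\Psi_{1J}$ gives $m\,z_{n1}^2/Z$ for two negative-helicity
quarks. After the rescaling above, these are the vertices $V^{+-}$, $V^{+-+}$ and
$V^{-+-}$ of \cite{EMX,MX}.

In the last vertex, the term $x_i\tilde\varphi_i$ of (\ref{rho}) replaces a quark
by a squark and a gluino. Doing this at end $1$, at end $n$, or at both
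multiplies the vertex by
\begin{equation}
\frac{z_{nl}}{z_{n1}}\,,\qquad \frac{z_{l1}}{z_{n1}}\,,\qquad
\frac{z_{l_2l_1}}{z_{n1}}
\end{equation}
respectively, up to constants, where $l$ or $l_1<l_2$ are the gluino positions.
These agree with the three ratios in section 5 of \cite{MX} which light-cone
supersymmetry alone did not determine.

\end{document}
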